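\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{axiom}{Axiom}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pind}{p_{\mathrm{ind}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Cov}{Cov}

\title{Consistent attitudes toward dependence:\\ a characterization of entropic optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
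A decision maker knows the marginal distributions of several risks but not their joint distribution. We require that her choices do not change when the risks are redescribed, and that an act she would prefer whatever she learned about the dependence between two risks is also preferred beforehand. Given expected utility for known distributions and Weak Certainty Independence, these requirements leave a single parameter $\gamma\in[-\infty,\infty]$, and the value of every act is that of an entropic optimal transport problem. Independence-based behavior is the case $\gamma=0$. The worst and the best case over all joint distributions are the two endpoints. We assume neither uncertainty aversion nor a functional form. Under Certainty Independence, only these three cases remain.

\smallskip\noindent
\emph{keywords:} dependence uncertainty, dynamic consistency, entropic optimal transport, correlation neglect
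\end{abstract}

\section{Introduction}

A bank may have a reliable model for each of its business lines and no model of how their losses move together. A seller may know the demand for each good but not how a buyer's valuations are related. Two responses to this problem dominate the literature. One treats the risks as independent, as many experimental subjects do \citep{EZ}. The other evaluates every decision at the worst joint distribution with the given marginals \citep{BJW,Carroll}. The first ignores the problem, and the second gives full weight to the most extreme dependence. What lies between them?

\citet{BH} give a general answer. They axiomatize the preferences represented by
\begin{equation}\label{eq:BH}
\alpha(f)\min_{m\in\cP}\E_m u(f)+\bigl(1-\alpha(f)\bigr)\max_{m\in\cP}\E_m u(f),
\end{equation}
where $\cP$ is the set of joint distributions with the given marginals. The weight $\alpha(f)$ is an arbitrary function of the act. Their further axioms make it constant on classes of acts, but in general infinitely many free parameters remain. We ask which of these attitudes a decision maker can maintain consistently as her information about dependence changes.

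We impose two consistency requirements. \emph{Description Invariance} says that it does not matter how states are labeled, how finely they are listed, or whether payoff-irrelevant risks are mentioned. \emph{Disclosure Consistency} is a sure-thing principle. If the joint distribution of two risks is about to be disclosed, and $f$ is preferred to $g$ whatever it turns out to be, then $f$ is preferred to $g$ now. We also maintain expected utility for known distributions and Weak Certainty Independence.

Our main theorem finds all solutions. Apart from risk preferences, they have one parameter $\gamma\in[-\infty,\infty]$. For $\gamma>0$, an act is worth
\begin{equation}\label{eq:intro}
\min_{m\in\cP}\Bigl\{\E_m u(f)+\frac1\gamma\sum_\omega m(\omega)\log\frac{m(\omega)}{\pind(\omega)}\Bigr\},
\end{equation}
where $\pind$ is the independent product of the marginals. For $\gamma<0$ the minimum becomes a maximum, and $\gamma=0$ is expected utility under $\pind$. The axioms mention neither entropy nor stochastic independence, and they do not include uncertainty aversion. The optimization over joint distributions, the penalty, and the role of $\pind$ are all conclusions.

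The theorem has several consequences. A consistent decision maker cannot be averse to dependence in one problem and attracted to it in another. Her valuation of one bet on two coins determines the weight $\alpha(f)$ of every dependence-sensitive act on every state space. If she satisfies Certainty Independence, as in the maxmin, $\alpha$-maxmin and Choquet models, she must use the independent product, the worst case over all of $\cP$, or the best case over all of $\cP$. Thus the two responses above are the only consistent maxmin preferences.

\paragraph{Related literature.}
\citet{EH} document that ambiguity about dependence affects behavior. \citet{BH} mention \eqref{eq:intro} as an example of \eqref{eq:BH}, a fixed-marginal version of the multiplier preferences of \citet{HS}, but do not axiomatize it. \citet{Strz} characterizes multiplier preferences among variational preferences by Savage's sure-thing principle. His characterization starts from uncertainty aversion and does not involve marginal constraints.

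Closest in spirit is the theorem of \citet{KS} that the only law-invariant, time-consistent and relevant dynamic risk measures are entropic. They also dispense with convexity. In their setting a probability measure is given and information concerns the realized state. Here no joint distribution is given, information concerns the distribution itself, and known risks are evaluated linearly. Indexing preferences by the available probabilistic information follows \citet{GHTV}. Disclosure Consistency is a partial-information version of the Consistency axiom of \citet{CMMM}, and Description Invariance is in the tradition of \citet{Chentsov}. That dynamic consistency leads to a chain rule for costs is known when preferences are assumed to be variational \citep{MMRb}. Most of our work goes into deriving a cost function in the first place.

Problem \eqref{eq:intro} is the multi-marginal entropic optimal transport, or Schr\"odinger, problem. It is usually motivated by large deviations or by its computational convenience \citep{Leonard,Cuturi,PC}. To our knowledge it has not been derived from axioms on choice. Mutual information and total correlation have been characterized as functions of a joint distribution \citep{Fullwood,CV}; see \citet{AFN} for entropy. Our last step is a result of this kind for costs that may be infinite and discontinuous. It combines Shannon's coding theorem with a weak form of its reverse \citep{BSST}. The idea that reversible asymptotic conversion singles out one measure is taken from \citet{PR}.

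\bigskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:operations} introduces redescriptions and disclosures. Section~\ref{sec:main} states the axioms and the representation theorem. Section~\ref{sec:consequences} draws the consequences for dependence aversion and independence-based preferences. The appendix contains the proofs.

\section{Preliminaries and notation}\label{sec:prelim}

A \emph{source} is a probability $p$ on a finite set $\Omega_p$, not necessarily of full support. An \emph{environment} is a finite list $P=(p_1,\dots,p_n)$ of sources, with state space $\Omega_P=\Omega_{p_1}\times\dots\times\Omega_{p_n}$. The decision maker knows each $p_i$ and nothing else about the joint distribution. Her \emph{dependence uncertainty set} is
\[
\cP(P)=\{m\in\Delta(\Omega_P)\mid m\text{ has marginals }p_1,\dots,p_n\}.
\]
We write $(P,R)$ for the concatenation of two lists and identify Cartesian products that differ only in their bracketing. With $\pind=p_1\otimes\dots\otimes p_n$, the \emph{total correlation} of $m\in\cP(P)$ is
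\[
D(m)=\sum_{\omega}m(\omega)\log\frac{m(\omega)}{\pind(\omega)}.
\]
It is finite and vanishes only at $\pind$. For the law of a pair $(X,Y)$ it is the mutual information $I(X;Y)$.

As in \citet{AA}, the set $\cX$ of consequences consists of the finitely supported lotteries over a set of prizes. An \emph{act} in $P$ is a map $f\colon\Omega_P\to\cX$, and consequences are identified with constant acts. The primitive is a family $(\succcurlyeq_P)$ containing one preference relation over acts for each environment. A \emph{profile} is a vector $a\in\R^{\Omega_P}$, to be read as the utilities $u(f)$ of an act. We write $\norm{\cdot}$ for the maximum norm, $|\cdot|$ for the Euclidean norm, and $\varphi_*m$ for the image of $m$ under a map $\varphi$.

\section{Redescriptions and disclosures}\label{sec:operations}

Environments are linked in two ways. The same problem can be written down in different environments, and information about dependence turns one environment into another.

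\begin{definition}[Redescription]
A \emph{redescription} of $P=(p_1,\dots,p_n)$ by $P'$ is a map $\varphi\colon\Omega_{P'}\to\Omega_P$ of the form
\[
\varphi(\omega')=\bigl(\varphi_1(\omega'_{j_1}),\dots,\varphi_n(\omega'_{j_n})\bigr),
\]
where $j_1,\dots,j_n$ are distinct and $(\varphi_i)_*p'_{j_i}=p_i$ for each $i$.
\end{definition}

Passing from $f$ to $f\circ\varphi$ can reorder sources, relabel or split states within a source, and add sources that do not affect the outcome. It supplies no information about the dependence between the original sources.

\begin{definition}[Disclosure]
In the environment $(p_1,p_2,R)$, where $R$ may be empty, the \emph{disclosure} of $\pi\in\cP(p_1,p_2)$ leads to the environment $(\pi,R)$.
\end{definition}

After a disclosure, the first two sources form one source with known distribution $\pi$. Its dependence on the other sources remains unknown. The state space and the acts are unchanged. Natural decision rules can respond to disclosures inconsistently.

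\begin{example}[Three suppliers]\label{ex:hurwicz}
Each of three suppliers is disrupted with probability $1/2$. A firm compares the contracts in Table~\ref{tab:example} by averaging worst- and best-case expected utility, that is, by \eqref{eq:BH} with $\alpha\equiv1/2$. It values $f$ at $5$ and $g$ at $6$.

An audit now reveals the joint distribution of suppliers 1 and 2. Let $t$ be the probability that they are in the same state. The expected utility of $f$ then ranges over $[9-8t,9]$, so $f$ is worth $9-4t$, while $g$ is worth $8-4t$. The firm strictly prefers $g$ before the audit, although it knows that it will strictly prefer $f$ after every possible report.
\end{example}

\begin{table}[htb]
\centering
\begin{tabular}{c||c|c|c}
 & 1 and 2 differ & all three agree & only 3 differs\\\hline\hline
$u(f)$ & 9 & 9 & 1\\\hline
$u(g)$ & 8 & 4 & 4
\end{tabular}
\caption{Two contracts whose ranking is reversed by every disclosure.}
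\label{tab:example}
\end{table}

The following evaluations avoid such reversals.

\begin{definition}[Entropic evaluation]
For $\gamma\in[-\infty,\infty]$, with $1/(\pm\infty)=0$, let
\[
V^\gamma_P(a)=
\begin{cases}
\min_{m\in\cP(P)}\{\E_m a+D(m)/\gamma\}&\text{if }\gamma>0,\\
\E_{\pind}a&\text{if }\gamma=0,\\
\max_{m\in\cP(P)}\{\E_m a+D(m)/\gamma\}&\text{if }\gamma<0.
\end{cases}
\]
\end{definition}

\begin{proposition}\label{prop:entropic}
Every redescription satisfies $V^\gamma_{P'}(a\circ\varphi)=V^\gamma_P(a)$. For $\gamma>0$,
\[
V^\gamma_{p_1,p_2,R}(a)=\min_{\pi\in\cP(p_1,p_2)}\bigl\{V^\gamma_{\pi,R}(a)+D(\pi)/\gamma\bigr\}.
\]
For $\gamma<0$ the same holds with a maximum, and $V^0_{p_1,p_2,R}=V^0_{p_1\otimes p_2,R}$.
\end{proposition}

This follows from standard properties of relative entropy. Our contribution is the converse.

\section{A characterization of consistent attitudes}\label{sec:main}

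\subsection{Representation}

The axioms below are imposed in all environments.

\begin{axiom}[Known Risk]\label{ax:risk}
There is an affine $u\colon\cX\to\R$ with $u(\cX)=\R$ such that each $\succcurlyeq_P$ is complete and transitive, ranks constant acts by $u$, and makes every act indifferent to some constant act. For a single source $p$, the relation $\succcurlyeq_p$ is represented by $\E_p u(f)$.
\end{axiom}

\begin{axiom}[Weak Certainty Independence]\label{ax:wci}
For all acts $f,g$, all $x,y\in\cX$ and $\lambda\in(0,1)$,
\[
\lambda f+(1-\lambda)x\succcurlyeq_P\lambda g+(1-\lambda)x
\ \Longrightarrow\
\lambda f+(1-\lambda)y\succcurlyeq_P\lambda g+(1-\lambda)y.
\]
\end{axiom}

\begin{axiom}[Description Invariance]\label{ax:description}
If $\varphi$ is a redescription of $P$ by $P'$, then $f\succcurlyeq_P g$ if and only if $f\circ\varphi\succcurlyeq_{P'}g\circ\varphi$.
\end{axiom}

\begin{axiom}[Disclosure Consistency]\label{ax:disclosure}
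If $f\succcurlyeq_{\pi,R}g$ for every $\pi\in\cP(p_1,p_2)$, then $f\succcurlyeq_{p_1,p_2,R}g$.
\end{axiom}

Axiom~\ref{ax:risk} holds whenever each $\succcurlyeq_P$ has the representation \eqref{eq:BH} with the listed marginals and a common utility of range $\R$. Theorem~1 of \citet{BH} gives a behavioral foundation for that representation. Axiom~\ref{ax:wci} is due to \citet{MMRa} and is weaker than the Weak Dependence-neutral Independence of \citet{BH}.

\begin{theorem}[Entropic representation]\label{thm:main}
The following are equivalent for a family $(\succcurlyeq_P)$:
\begin{enumerate}
\item It satisfies Axioms~\ref{ax:risk}--\ref{ax:disclosure}.
\item There are an affine $u$ with $u(\cX)=\R$ and a $\gamma\in[-\infty,\infty]$ such that every $\succcurlyeq_P$ is represented by $f\mapsto V^\gamma_P(u(f))$.
\end{enumerate}
The utility $u$ is unique up to positive affine transformations, and $\gamma$ is unique given $u$.
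\end{theorem}

\begin{remark}[Role of the axioms]
None of Axioms~\ref{ax:wci}--\ref{ax:disclosure} can be dropped. The rule in Example~\ref{ex:hurwicz} violates only Axiom~\ref{ax:disclosure}. Using $V_P^\gamma$ with $\gamma=\#\Omega_P$ violates only Axiom~\ref{ax:description}. Finally,
\[
a\mapsto\sinh^{-1}\Bigl(\min_{m\in\cP(P)}\{\sinh(\E_ma)+D(m)\}\Bigr)
\]
satisfies Axioms~\ref{ax:risk}, \ref{ax:description} and \ref{ax:disclosure} by the proof of Proposition~\ref{prop:entropic}. It violates Axiom~\ref{ax:wci}: for two fair coins, the value of $t+\one\{\text{match}\}$ exceeds $t$ by an amount that is positive at $t=0$ and vanishes as $t\to\infty$.
\end{remark}

\begin{remark}[Role of the domain]
The proof uses environments with many sources, even to determine preferences over two. Some richness is needed, since with at most two sources the rule in Example~\ref{ex:hurwicz} satisfies all four axioms. We do not know whether a fixed finite number of sources suffices.
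\end{remark}

\subsection{Dependence costs}

The proof has two steps, which meet in the following notion. For finite-valued random variables, juxtaposition $XY$ denotes the pair $(X,Y)$ regarded as one variable.

\begin{definition}[Dependence cost]\label{def:cost}
A \emph{dependence cost} assigns a number $c(m)=c(X_1;\dots;X_n)\in[0,\infty]$ to the joint law $m$ of every tuple of finite-valued random variables, such that
\begin{enumerate}[(i)]
\item $c$ is lower semicontinuous on $\Delta(\Omega_1\times\dots\times\Omega_n)$ for all finite $\Omega_i$;
\item $c(\varphi_*m')\le c(m')$ if $\varphi$ is a redescription by $P'$ and $m'\in\cP(P')$;
\item $c$ vanishes at some point of each $\cP(P)$;
\item $c(X_1;\dots;X_n)=c(X_1;\dots;X_k)+c(X_1\cdots X_k;X_{k+1};\dots;X_n)$ for $1\le k<n$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cost}
Suppose Axioms~\ref{ax:risk}--\ref{ax:disclosure} hold. Suppose also that, for some act on two sources, the utility of its certainty equivalent is strictly below its expected utility under independence. Then there is a dependence cost $c$ such that each $\succcurlyeq_P$ is represented by
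\[
\min_{m\in\cP(P)}\{\E_mu(f)+c(m)\}.
\]
\end{proposition}

\begin{proposition}\label{prop:shannon}
Every dependence cost equals $\theta D$ for some $\theta\in[0,\infty]$, where $\infty\cdot0=0$.
\end{proposition}

Proposition~\ref{prop:cost} says that one instance of dependence aversion forces uncertainty aversion everywhere. The argument runs as follows. From the given act we construct a position whose value falls quadratically when its stake is perturbed. Combining many small bets derived from this position, we replicate every convex quadratic function of the joint distribution by ordinary acts. Such bets on the distribution itself resemble the second-order acts of \citet{KMM}, but here they are constructed rather than assumed. We then evaluate one bet of this kind under two different orders of disclosure. The comparison shows that each act has a joint distribution such that a reward for deviations from it, however large, is worthless to the decision maker. This distribution is the minimizer in Proposition~\ref{prop:cost}.

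For Proposition~\ref{prop:shannon}, coding converts many copies of any dependent pair into nearly perfectly correlated coins, and back, at the rate $I(X;Y)$. Neither conversion can raise the cost. Hence the cost of one pair of perfectly correlated coins determines all others.

\section{Dependence aversion and independence-based preferences}\label{sec:consequences}

Throughout this section Axioms~\ref{ax:risk}--\ref{ax:disclosure} hold and $u$ is fixed.

\subsection{Measuring dependence aversion}

Following \citet{BH}, $\succcurlyeq_P$ is \emph{more dependence averse} than $\succcurlyeq'_P$ if $f\succcurlyeq_Pg$ implies $f\succcurlyeq_P'g$ whenever $g$ is a mixture of acts that each depend on one source. The \emph{matching bet} on two fair coins of unknown dependence yields utility $1$ if they agree and $0$ otherwise.

\begin{corollary}[One coefficient of dependence aversion]\label{cor:aversion}
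\leavevmode
\begin{enumerate}[(i)]
\item The matching bet is worth $-\gamma^{-1}\log\bigl((1+e^{-\gamma})/2\bigr)$, read as $1,\frac12,0$ at $\gamma=-\infty,0,\infty$. This value determines preferences in all environments.
\item One family is more dependence averse than another in all environments if and only if $\gamma\ge\gamma'$. In particular, any two families with utility $u$ are comparable.
\item For finite $\gamma$, as $\varepsilon\to0$,
\[
\E_{\pind}[\varepsilon a]-V^\gamma_P(\varepsilon a)=\frac{\gamma\varepsilon^2}{2}\min_h\E_{\pind}(a-h)^2+o(\varepsilon^2),
\]
where $h$ ranges over the profiles $h_1(\omega_1)+\dots+h_n(\omega_n)$.
\end{enumerate}
\end{corollary}

Part (iii) is the counterpart of the Arrow--Pratt approximation. In utility units, the premium for small stakes is $\gamma/2$ times the variance that cannot be hedged source by source.

\subsection{Certainty Independence and Subspace Separation}

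\emph{Certainty Independence} \citep{GS} requires that $f\succcurlyeq_Pg$ if and only if $\lambda f+(1-\lambda)x\succcurlyeq_P\lambda g+(1-\lambda)x$, for all $x\in\cX$ and $\lambda\in(0,1)$. \emph{Subspace Separation} \citep{BH} concerns two acts that depend on the same single source. It requires that their ranking is unchanged when both are replaced by a common constant outside a non-null event of the other sources.

\begin{corollary}[Trichotomy]\label{cor:three}
\leavevmode
\begin{enumerate}[(i)]
\item Certainty Independence holds in all environments if and only if $\gamma\in\{-\infty,0,\infty\}$.
\item If every $\succcurlyeq_P$ is a maxmin expected utility preference, then either the set of priors is always $\{\pind\}$, or it is always $\cP(P)$.
\item If \eqref{eq:BH} holds with the same constant $\alpha$ in all environments, then $\alpha\in\{0,1\}$.
\item Subspace Separation holds in all environments if and only if $\gamma=0$.
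\end{enumerate}
\end{corollary}

By part (ii), the worst case cannot be moderated consistently by restricting the priors to a neighborhood of independence, however the neighborhood is defined. By part (i), any intermediate attitude must depend on the size of the stakes.

\appendix
\section{Proofs}

\subsubsection*{Proofs of Section \ref{sec:operations}}

\begin{proof}[Proof of Proposition \ref{prop:entropic}]
The map $\varphi_*$ sends $\cP(P')$ into $\cP(P)$ and $\pind'$ to $\pind$. By the log-sum inequality, $D(\varphi_*m')\le D(m')$. Conversely, let $m\in\cP(P)$ have density $\rho$ with respect to $\pind$. Under $\pind'$, the conditional expectation of $\rho\circ\varphi$ given any one coordinate is $1$. Hence $m'=(\rho\circ\varphi)\pind'$ lies in $\cP(P')$, and it satisfies $\varphi_*m'=m$ and $D(m')=D(m)$. This proves invariance.

If $m$ has marginal $\pi$ on the first two sources, its total correlation in $(p_1,p_2,R)$ is $D(\pi)$ plus its total correlation in $(\pi,R)$. Optimizing first over $m\in\cP(\pi,R)$ and then over $\pi$ gives the recursion. The case $\gamma=0$ is immediate.
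\end{proof}

\subsubsection*{Proofs of Section \ref{sec:main}}

We first translate the axioms into properties of functionals. Functions of some coordinates are also regarded as functions on any larger product.

\begin{lemma}\label{lem:basic}
Under Axioms~\ref{ax:risk}--\ref{ax:disclosure}, the utility of the certainty equivalent of $f$ in $P$ is a function $V_P(u(f))$ of its profile. For all constants $t$ and redescriptions $\varphi$, and with $R$ possibly empty,
\begin{align}
V_p(a)&=\E_pa,\tag{V1}\label{V1}\\
V_P(a+t)&=V_P(a)+t,\tag{V2}\label{V2}\\
V_{P'}(a\circ\varphi)&=V_P(a),\tag{V3}\label{V3}\\
V_{P,R}(a)-V_{P,R}(b)&\le\sup_{\pi\in\cP(P)}\bigl[V_{\pi,R}(a)-V_{\pi,R}(b)\bigr].\tag{V4}\label{V4}
\end{align}
Any family of functionals with these four properties also satisfies
\begin{align}
V_P(a)-V_P(b)&\le\max_{m\in\cP(P)}\E_m(a-b),\tag{V5}\label{V5}\\
|V_{p,R}(a)-V_{p',R}(a')|&\le\E\norm{a(x,\cdot)-a'(x',\cdot)},\tag{V6}\label{V6}\\
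V_{p,R,R'}(a+a')&=V_{p,R}(a)+V_{p,R'}(a').\tag{V7}\label{V7}
\end{align}
In \eqref{V6}, $(x,x')$ is any random pair with marginals $p,p'$. In \eqref{V7}, $a$ and $a'$ are profiles in $(p,R)$ and $(p,R')$, respectively.
\end{lemma}

\begin{proof}
By induction on the length of $P$, Axiom~\ref{ax:disclosure} shows that $f\succcurlyeq_{P,R}g$ whenever $f\succcurlyeq_{\pi,R}g$ for all $\pi\in\cP(P)$. With $R$ empty, this implies that acts with equal profiles are indifferent. So $V_P$ is well defined on all profiles, and \eqref{V1} holds. For \eqref{V2}, apply Axiom~\ref{ax:wci} in both directions with $\lambda=1/2$, $u(f)=2a$, $u(g)\equiv2V_P(a)$, $u(x)=0$ and $u(y)=2t$. Axiom~\ref{ax:description}, applied to an act and its certainty equivalent, gives \eqref{V3}. If the supremum in \eqref{V4} is $t<\infty$, then $b+t$ is weakly preferred to $a$ in every $(\pi,R)$, hence in $(P,R)$. This gives \eqref{V4}.

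Property \eqref{V5} is \eqref{V4} with $R$ empty. In particular, adding a function of a single source to a profile adds its expectation to the value. For \eqref{V6}, use \eqref{V3} to take the law of $(x,x')$ as the first source on both sides, and apply \eqref{V5}. For \eqref{V7}, let $\pi\in\cP(p,R)$. Then $a$ is a function of the single source $\pi$, so
\[
V_{\pi,R'}(a+a')-V_{\pi,R'}(a)=V_{\pi,R'}(a')=V_{p,R'}(a').
\]
This does not depend on $\pi$. Apply \eqref{V4} in both directions, and then \eqref{V3}.
\end{proof}

By \eqref{V3}, property \eqref{V4} applies to any sublist of sources, and we speak of \emph{disclosing} that sublist. By \eqref{V6}, $V_P(a)$ is Lipschitz in the marginals.

From here through the proof of Proposition~\ref{prop:cost} we use only \eqref{V1}--\eqref{V4} and the existence of sources $p,q$ and a profile $a^*$ with
\begin{equation}\label{eq:averse}
V_{p,q}(a^*)<\E_{p\otimes q}a^*.
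\end{equation}
The next lemma turns \eqref{eq:averse} into a quadratic loss. It will matter that $\kappa$ does not depend on $\delta$.

\begin{lemma}[Quadratic loss]\label{lem:loss}
There is $\kappa>0$ with the following property. For every $\delta>0$ there are a source $r$ and profiles $b,w$ in $(r,q)$ with $\norm w\le1$ such that
\[
V_{\nu,q}\bigl(b(x,\cdot)+s\,w(x,\cdot)\bigr)\le V_{r,q}(b)-\kappa\,\E_\nu s^2+\delta
\]
whenever $x$ and $s$ are random variables on a source $\nu$ such that $x$ has law $r$, $|s|\le1$, and $|s|$ is independent of $x$.
\end{lemma}

\begin{proof}
For a finite-valued random vector $z$ in $\R^{\Omega_q}$, let $\Lambda(z)$ be the value of the profile $(z,y)\mapsto z(y)$ in the environment formed by the law of $z$ and $q$. By \eqref{V6}, $|\Lambda(z)-\Lambda(z')|\le\E\norm{z-z'}$. Thus $\Lambda$ extends, with the same inequality, to all bounded random vectors. The extension depends only on the law and is weakly continuous on the laws carried by any fixed compact set. By \eqref{V3} and \eqref{V5}, $\Lambda(z+\beta\one)=\Lambda(z)+\E\beta$ for every bounded real random variable $\beta$.

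For $\zeta\in\R^{\Omega_p}$ put $A\zeta=\sum_\omega\zeta(\omega)a^*(\omega,\cdot)$. Let $2\lambda>0$ be the gap in \eqref{eq:averse}. For a random element $\zeta$ of the simplex $\Delta(\Omega_p)$, define
\[
J(\zeta)=\Lambda(A\zeta)+\lambda\,\E|\zeta|^2-L\,|\E\zeta-p|^2 .
\]
If $\zeta$ is almost surely a vertex and has mean $p'$, then
\[
J(\zeta)=V_{p',q}(a^*)+\lambda-L|p'-p|^2.
\]
Since $V_{p',q}(a^*)$ is continuous in $p'$, we can fix $L>0$ so large that this is below $\E_{p\otimes q}a^*$ for every $p'$. On the other hand, the constant $\zeta=p$ has $J(\zeta)\ge\E_{p\otimes q}a^*$. By weak compactness $J$ has a maximizer $\zeta$, and this maximizer is not almost surely a vertex.

There are therefore a vector $d\ne0$ and an event $C$ of probability $\varepsilon>0$ on which $\zeta\pm d\in\Delta(\Omega_p)$. After enlarging the probability space and shrinking $C$, we may assume $\varepsilon\le\lambda/(2L)$. Let $s$ be any random variable with $|s|\le1$, possibly on a further extension. Expand $J(\zeta+\one_Csd)\le J(\zeta)$ and use $(\E[\one_Cs])^2\le\varepsilon\E[\one_Cs^2]$. This gives
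\[
\Lambda(A\zeta+\one_CsAd)-\Lambda(A\zeta)\le\E[\one_Cs\beta]-\tfrac12\lambda|d|^2\,\E[\one_Cs^2],
\]
where $\beta=2L\langle\E\zeta-p,d\rangle-2\lambda\langle\zeta,d\rangle$. With $\bar b=A\zeta$ and $\bar w=\one_C(Ad-\beta\one)$, we obtain
\begin{equation}\label{eq:loss}
\Lambda(\bar b+s\bar w)\le\Lambda(\bar b)-\tfrac12\lambda|d|^2\,\E[\one_Cs^2].
\end{equation}
Since $\bar w$ is bounded and linear in $d$, we may shrink $d$ so that $\norm{\bar w}\le1$. Set $\kappa=\lambda|d|^2\varepsilon/2$.

Given $\delta$, round $\bar b,\bar w$ to finite-valued vectors $b,w$ with errors at most $\delta/3$ and $\norm w\le1$. Let $r$ be the law of $x=(b,w,\one_C)$, so that $b$ and $w$ become profiles in $(r,q)$. Any joint law of $(x,s)$ as in the statement can be realized by drawing $s$ conditionally on $x$. Then $\E[\one_Cs^2]=\varepsilon\E s^2$, and rounding changes the two sides of \eqref{eq:loss} by at most $\delta$ in total.
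\end{proof}

As a first use of this lemma, we show that dependence aversion is present at arbitrarily small stakes. Let $\Ber(t)$ be the source with one bit $B\in\{0,1\}$ of mean $t$.

\begin{lemma}[Small stakes]\label{lem:small}
For every $\eta\in(0,1)$ there are a source $\rho$ and $v\in\R^{\Omega_\rho}$ such that $g(t)=V_{\Ber(t),\rho}(Bv)$ is $\eta$-Lipschitz on $[0,1]$, with $g(0)=g(1)=0$ and $g(1/2)<0$.
\end{lemma}

\begin{proof}
Put $\sigma=\eta/4$ and apply Lemma~\ref{lem:loss} with $\delta=\kappa\sigma^2/2$. In the environment $P=(r,\Ber(1/2),q)$ let $s=\sigma(2B-1)$. As $|s|$ is constant, the lemma applies to every $\nu\in\cP(r,\Ber(1/2))$. Disclosing these two sources gives $V_P(b+sw)\le V_P(b)-\delta$.

Now disclose $(r,q)$ instead. By \eqref{V4}, some $\rho\in\cP(r,q)$ satisfies
\[
0>V_{\Ber(1/2),\rho}(b+sw)-V_{\Ber(1/2),\rho}(b)=V_{\Ber(1/2),\rho}(sw).
\]
Let $v=2\sigma(w-\E_\rho w)$. The difference $sw-Bv=2\sigma B\,\E_\rho w-\sigma w$ has mean zero under every element of $\cP(\Ber(1/2),\rho)$, so $g(1/2)<0$ by \eqref{V5}. The remaining claims follow from $\E_\rho v=0$, $\norm v\le\eta$, \eqref{V5} and \eqref{V6}.
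\end{proof}

We next construct bets on the joint distribution. Let $\Omega$ be finite and $F\colon\Delta(\Omega)\to\R$. An \emph{$\varepsilon$-replica} of $F$ consists of a source $\nu$, a possibly empty list $R$ of sources, and a profile $a$ on $\Omega\times\Omega_\nu\times\Omega_R$ such that
\[
|V_{\mu,R}(a)-F(\mu|_\Omega)|\le\varepsilon
\]
for every source $\mu$ on $\Omega\times\Omega_\nu$ with second marginal $\nu$. Note that $\mu$ may correlate the two coordinates arbitrarily. Call $F$ \emph{replicable} if it has an $\varepsilon$-replica for every $\varepsilon>0$. Let $\cQ(\Omega)$ be the set of functions $\ell_0+\ell_1^2+\dots+\ell_k^2$ with $\ell_0,\dots,\ell_k$ affine on $\Delta(\Omega)$.

\begin{lemma}[Replication]\label{lem:replication}
Every $F\in\cQ(\Omega)$ is replicable.
\end{lemma}

\begin{proof}
Affine functions are replicable by \eqref{V1}, and uniform limits of replicable functions are replicable. So are sums: by \eqref{V7} and \eqref{V3}, two replicas $(\nu,R,a)$ and $(\nu',R',a')$ combine into the replica $(\nu\otimes\nu',(R,R'),a+a')$.

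Let $\mathcal H$ be the set of continuous $h\colon[0,1]\to\R$ such that $m\mapsto\lambda h(\E_m\chi)$ is replicable for all $\lambda>0$ and all $\chi\colon\Omega\to[0,1]$. It is a closed convex cone that contains the affine functions. It is stable under precomposition with affine maps of $[0,1]$ into itself. It suffices to show that $t\mapsto t^2$ belongs to $\mathcal H$.

\emph{Step 1: a non-concave limit.} For each $\eta$, take $g,\rho,v$ from Lemma~\ref{lem:small}. Let $K$ be the closure of the component of $\{g<0\}$ containing $1/2$, so that $g$ vanishes at the endpoints of $K$. Since $g$ is Lipschitz, its H\"older constant on $K$,
\[
H=\max_{t\ne t'\in K}\frac{|g(t)-g(t')|}{|t-t'|^{1/2}}>0,
\]
is attained at points $t_0,t_1$ with $g(t_0)>g(t_1)$. As $g(t_1)<0$, the point $t_1$ is interior to $K$. Let $T\in(1,4]$ be maximal with $t_0+T(t_1-t_0)\in K$, and put
\[
\tau=T(t_1-t_0),\qquad S=H|\tau|^{1/2},\qquad h_\eta(t)=\frac{g(t_0+\tau t)-g(t_0)}{S}.
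\]
Then $S=\sqrt T\,(g(t_0)-g(t_1))\le\eta|\tau|\le\eta$. On $[0,1]$ we have
\[
|h_\eta(t)-h_\eta(t')|\le|t-t'|^{1/2},\qquad h_\eta(0)=0,\qquad h_\eta(1/T)=-1/\sqrt T.
\]
If $T=4$, use $h_\eta(1)\ge-1$. If $T<4$, then $t_0+\tau$ is an endpoint of $K$, so $h_\eta(1)\ge0$. In both cases $h_\eta$ lies at least $1/4$ below its chord over $[0,1]$ at the point $1/T$. By the Arzel\`a--Ascoli theorem, along some sequence $\eta\to0$ the functions $h_\eta$ converge uniformly to a function $h$ that is not concave.

\emph{Step 2: $h\in\mathcal H$.} Fix $\lambda$ and $\chi$, and let $N=\lfloor\lambda/S\rfloor$. As $\eta\to0$, we have $NS\to\lambda$ and $N|\tau|\ge NS/\eta\to\infty$. Let $U_1,\dots,U_N$ be independent and uniform on $[0,1]$. Let the source $\nu$ record their positions relative to the finitely many thresholds $t_0$ and $t_0+\tau\chi(\omega)$, $\omega\in\Omega$. Let $R$ consist of $N$ copies of $\rho$, with states $z_1,\dots,z_N$, and set
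\[
B_k=\one\{U_k\le t_0+\tau\chi(\omega)\},\qquad a=\sum_{k=1}^N\bigl(B_kv(z_k)-g(t_0)\bigr).
\]
Take any $\mu$ with second marginal $\nu$, and let $m=\mu|_\Omega$. By \eqref{V7} and \eqref{V3},
\[
V_{\mu,R}(a)=\sum_k\bigl(g(\E_\mu B_k)-g(t_0)\bigr).
\]
Each $\E_\mu B_k$ lies between $t_0$ and $t_0+\tau$, hence in $K$. For fixed $\omega$, let $\xi_{k,\omega}=\one\{U_k\le t_0+\tau\chi(\omega)\}-\one\{U_k\le t_0\}$, and let $\one_\omega$ indicate that the first coordinate equals $\omega$. Then
\[
\E_\mu B_k=t_0+\tau\E_m\chi+e_k,\qquad e_k=\sum_\omega\Cov_\mu(\one_\omega,\xi_{k,\omega}).
\]
The variables $\xi_{1,\omega},\dots,\xi_{N,\omega}$ are independent with variances at most $|\tau|$. Bessel's inequality gives $\sum_k\Cov_\mu(\one_\omega,\xi_{k,\omega})^2\le|\tau|m(\omega)$. Hence $\sum_ke_k^2\le|\tau|\,\#\Omega$ by Cauchy--Schwarz. By H\"older's inequality,
\[
\bigl|V_{\mu,R}(a)-NS\,h_\eta(\E_m\chi)\bigr|\le H\sum_k|e_k|^{1/2}
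\le NS\Bigl(\frac{\#\Omega}{N|\tau|}\Bigr)^{1/4}.
\]
The bound does not depend on $\mu$ and tends to $0$. Thus $\lambda h(\E_m\chi)$ is replicable.

\emph{Step 3: the square.} Let $\phi$ be a smooth probability density with compact support in $(0,1)$, and for $\sigma\in(0,1)$ let
\[
\tilde h(t)=\int_0^1 h\bigl((1-\sigma)t+\sigma y\bigr)\phi(y)\,\mathrm dy.
\]
This function is smooth, and it belongs to $\mathcal H$ as a uniform limit of Riemann sums. For small $\sigma$ it is not concave, so $\tilde h''(t^*)>0$ at some $t^*\in(0,1)$. As $\varepsilon\downarrow0$, the functions
\[
t\mapsto\varepsilon^{-2}\bigl(\tilde h(t^*+\varepsilon t)-\tilde h(t^*)-\varepsilon t\,\tilde h'(t^*)\bigr)
\]
lie in $\mathcal H$ and converge uniformly to $\tilde h''(t^*)t^2/2$.
\end{proof}

Identify a profile $a$ with the affine function $m\mapsto\E_ma$. Replication allows us to evaluate quadratic functions as well.

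\begin{lemma}[Extension]\label{lem:extension}
Each $V_P$ extends to $\cQ(\Omega_P)$ in such a way that \eqref{V2} and \eqref{V4} continue to hold, $V_P(F)$ is continuous in the marginals, and
\begin{equation}\label{eq:extension}
V_{P'}(F\circ\varphi_*)=V_P(F),\qquad V_P(F)-V_P(F')\le\max_{\cP(P)}(F-F').
\end{equation}
\end{lemma}

\begin{proof}
Let $(\nu,R,a)$ be an $\varepsilon$-replica of $F$ and $(\nu',R',a')$ an $\varepsilon'$-replica of $F'$. Regard both profiles as profiles in $(P,\nu,\nu',R,R')$ and disclose $(P,\nu,\nu')$. By \eqref{V3} and \eqref{V4},
\begin{equation}\label{eq:compare}
V_{P,\nu,R}(a)-V_{P,\nu',R'}(a')\le\max_{\cP(P)}(F-F')+\varepsilon+\varepsilon'.
\end{equation}
With $F'=F$, this shows that $V_{P,\nu,R}(a)$ has a limit as $\varepsilon\to0$ that does not depend on the replicas. Call it $V_P(F)$. It agrees with the original value when $F$ is affine, and
\begin{equation}\label{eq:uniform}
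|V_{P,\nu,R}(a)-V_P(F)|\le\varepsilon.
\end{equation}
A replica depends only on the set $\Omega_P$. Hence \eqref{eq:uniform} holds simultaneously for all environments on this set, including those obtained by disclosures. Therefore \eqref{V2}, \eqref{V4} and continuity pass to the limit. The inequality in \eqref{eq:extension} follows from \eqref{eq:compare}. Finally, by \eqref{V3}, composing the first argument of $a$ with $\varphi$ gives an $\varepsilon$-replica of $F\circ\varphi_*$ whose value in $(P',\nu,R)$ is $V_{P,\nu,R}(a)$.
\end{proof}

A function $G\in\cQ(\Omega_P)$ is also regarded as a function of $m\in\Delta(\Omega_P\times\Omega_R)$ through the marginal $m|_{\Omega_P}$. On $\cP(\pi,R)$ it equals the constant $G(\pi)$. Lemma~\ref{lem:extension} thus yields the substitution rule
\begin{equation}\label{eq:substitution}
V_{\pi,R}(F)\le G(\pi)\text{ for all }\pi\in\cP(P)\quad\Longrightarrow\quad V_{P,R}(F)\le V_P(G),
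\end{equation}
and the same rule with both inequalities reversed. In particular, values add over disjoint lists: $V_{P,R}(G+G')=V_P(G)+V_R(G')$ for $G'\in\cQ(\Omega_R)$.

The next lemma takes the place of an uncertainty aversion axiom.

\begin{lemma}[Two orders of disclosure]\label{lem:orders}
For all $F\in\cQ(\Omega_P)$, affine $\ell$ and $t\ge0$,
\[
V_P(F)=\min_{z\in\R}V_P\bigl(F+t(\ell-z)^2\bigr).
\]
\end{lemma}

\begin{proof}
After shifting and rescaling, $\ell$ takes values in $[0,1]$. Call the right-hand side $\psi(t)$. By \eqref{eq:extension}, the minimum is attained in $[0,1]$, and $\psi$ is continuous and nondecreasing with $\psi(0)=V_P(F)$.

Fix $t>0$, a minimizer $z\in[0,1]$ for $\psi(t)$, an integer $N\ge1$ and $\delta>0$. Put $t'=t+\kappa/N$ and take $r,b,w$ from Lemma~\ref{lem:loss}. Let $\nu$ be the law of $(x,j)$, where $x\sim r$ and $j$ is independent and uniform on $\{1,\dots,N\}$. Let $P^*$ consist of $N$ copies of $P$ followed by $(\nu,q)$. Given a joint law on $\Omega_{P^*}$, write $m_k$ for its marginal on the $k$th copy and $\mu$ for its marginal on the last two sources. Define the affine functions
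\[
s_k=\ell(m_k)-z,\qquad y_k=\E_\mu[\one\{j=k\}\,w].
\]
On $\cP(P^*)$ we have $|s_k|\le1$ and $|y_k|\le1/N$. We evaluate
\[
U=\E_\mu b+\sum_{k=1}^N\Bigl[F(m_k)+t'\Bigl(s_k+\frac{y_k}{2t'}\Bigr)^2\Bigr]\in\cQ(\Omega_{P^*})
\]
in two ways.

First disclose $(\nu,q)$. The $y_k$ become constants. By additivity over the $N$ copies, the value of $U$ is then at least $\E_\mu b+N\psi(t')$. The reversed form of \eqref{eq:substitution} gives
\begin{equation}\label{eq:lower}
V_{P^*}(U)\ge V_{r,q}(b)+N\psi(t').
\end{equation}

Alternatively, disclose the joint law of all $N$ copies. Now the $m_k$ and $s_k$ become constants. Expanding the squares,
\[
U\le\sum_k\bigl[F(m_k)+t's_k^2\bigr]+\E_\mu[b+s_jw]+\frac1{4tN}.
\]
The random variable $s_j$ is independent of $x$. By Lemma~\ref{lem:loss}, the profile $b+s_jw$ is worth at most $V_{r,q}(b)-\frac\kappa N\sum_ks_k^2+\delta$. So the value of $U$ after this disclosure is at most
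\[
\sum_k\bigl[F(m_k)+ts_k^2\bigr]+V_{r,q}(b)+\delta+\frac1{4tN}.
\]
By \eqref{eq:substitution}, additivity and the choice of $z$,
\begin{equation}\label{eq:upper}
V_{P^*}(U)\le N\psi(t)+V_{r,q}(b)+\delta+\frac1{4tN}.
\end{equation}

Compare \eqref{eq:lower} with \eqref{eq:upper} and let $\delta\to0$:
\[
\psi(t+\kappa/N)-\psi(t)\le\frac1{4tN^2}\qquad\text{for all }t>0,\ N\ge1.
\]
Summing $N$ consecutive increments gives $\psi(t+\kappa)-\psi(t)\le1/(4tN)$. Let $N\to\infty$. As $\psi$ is nondecreasing, it is constant on $(0,\infty)$, and by continuity it equals $\psi(0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cost}]
For a joint law $m$ with list of marginals $P$, define
\[
c(m)=\sup_{F\in\cQ(\Omega_P)}\{V_P(F)-F(m)\}.
\]
Taking $F=0$ shows $c\ge0$. By Lemma~\ref{lem:extension}, each term in the supremum is continuous in $m$, including when its marginals vary. This gives property (i) of Definition~\ref{def:cost}. Property (ii) follows from the equality in \eqref{eq:extension}. We claim that
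\begin{equation}\label{eq:min}
V_P(F)=\min_{m\in\cP(P)}\{F(m)+c(m)\}\qquad\text{for all }F\in\cQ(\Omega_P).
\end{equation}

By definition of $c$, $V_P(F)\le F(m)+c(m)$ for all $m\in\cP(P)$. Apply Lemma~\ref{lem:orders} successively to the coordinates $m\mapsto m(\omega)$. For each $t$ this produces $z_t\in\R^{\Omega_P}$ with
\[
V_P(F)=V_P\bigl(F+t|\cdot-z_t|^2\bigr)\ge\min_{\cP(P)}F+t\operatorname{dist}(z_t,\cP(P))^2.
\]
So $z_t$ converges to some $m^*\in\cP(P)$ along a sequence $t\to\infty$. Let $G\in\cQ(\Omega_P)$ and $\varepsilon>0$. For large $t$ in this sequence,
\[
F+t|\cdot-z_t|^2\ge G-G(m^*)+F(m^*)-\varepsilon\quad\text{on }\cP(P).
\]
Indeed, this holds near $m^*$ by continuity, and elsewhere because the quadratic term diverges uniformly. Hence $V_P(F)\ge V_P(G)-G(m^*)+F(m^*)-\varepsilon$. Taking the supremum over $G$ and letting $\varepsilon\to0$ proves \eqref{eq:min}. Affine $F$ gives the representation, and $F=0$ gives property (iii).

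For (iv), let $m\in\cP(P,R)$ and $\pi=m|_{\Omega_P}$. Write $c(m)$ for the cost of $m$ in $(P,R)$ and $\bar c(m)$ for its cost in $(\pi,R)$. Fix $F\in\cQ(\Omega_P\times\Omega_R)$ and $\varepsilon>0$. By continuity and compactness there is $t\ge0$ such that $\Gamma(\pi')=t|\pi'-\pi|^2$ satisfies
\[
|V_{\pi',R}(F)-V_{\pi,R}(F)|\le\varepsilon+\Gamma(\pi')\qquad\text{for all }\pi'\in\cP(P).
\]
Since $\Gamma(\pi)=0$, we have $V_P(\Gamma)\le c(\pi)$. By \eqref{eq:substitution},
\[
V_{P,R}(F)\le V_{\pi,R}(F)+\varepsilon+V_P(\Gamma)\le F(m)+\bar c(m)+\varepsilon+c(\pi).
\]
Thus $c(m)\le c(\pi)+\bar c(m)$. Conversely, for any $G\in\cQ(\Omega_P)$ and all $\pi'\in\cP(P)$,
\[
V_{\pi',R}(F+G+\Gamma)\ge G(\pi')+V_{\pi,R}(F)-\varepsilon.
\]
The reversed form of \eqref{eq:substitution} gives $V_{P,R}(F+G+\Gamma)\ge V_P(G)+V_{\pi,R}(F)-\varepsilon$. Therefore
\[
c(m)\ge[V_P(G)-G(\pi)]+[V_{\pi,R}(F)-F(m)]-\varepsilon.
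\]
As $F$, $G$ and $\varepsilon$ were arbitrary, $c(m)\ge c(\pi)+\bar c(m)$.
\end{proof}

The proof of Proposition~\ref{prop:shannon} uses two standard facts. Let $(X,Y)$ be finite-valued with law $\pi$. A \emph{random codebook} assigns a word of length $n$ to every element of $\{0,1\}^k$, all letters being independent and identically distributed.

\begin{description}
\item[Channel coding] \citep[proof of Theorem 7.7.1]{CT}. Let $0<\varrho<I(X;Y)$ and $k=\lfloor n\varrho/\log2\rfloor$. Let $K$ be a random codebook with letters distributed as $X$, and let $M$ be independent and uniform on $\{0,1\}^k$. Obtain $Y^n$ by passing the word $K(M)$ through the memoryless channel $\pi(y\mid x)$. Then there is a function $\hat M$ of $(K,Y^n)$ with $\Pr(\hat M\ne M)\to0$ as $n\to\infty$.
\item[Covering] \citep[Lemma 3.3]{EK}. Let $\varrho>I(X;Y)$ and $k=\lceil n\varrho/\log2\rceil$. Let $X^n$ consist of $n$ independent copies of $X$, and take an independent random codebook with letters distributed as $Y$. Then the smallest distance between $\pi$ and the joint empirical distribution of $X^n$ and a codeword tends to $0$ in probability.
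\end{description}

\begin{proof}[Proof of Proposition \ref{prop:shannon}]
By (ii), $c$ is symmetric in its arguments, is unaffected by relabeling or by adding null states, and does not increase when an argument is replaced by a function of it.

\emph{Step 1: independence has cost zero.} Fix laws $p,q$. By (iii) there is a joint law with $(X_1,\dots,X_k)\sim p^{\otimes k}$, $Y\sim q$ and $c(X_1\cdots X_k;Y)=0$. Then $c(X_i;Y)=0$ for each $i$. Since the $X_i$ are independent,
\[
\sum_iI(X_i;Y)\le I(X_1\cdots X_k;Y)\le\log\#\Omega_q.
\]
So some $(X_i,Y)$ has cost zero and mutual information at most $(\log\#\Omega_q)/k$. As $k\to\infty$, these laws converge to $p\otimes q$ by Pinsker's inequality. By (i), $c(p\otimes q)=0$.

\emph{Step 2: rules of calculation.} Let $X,X'$ be independent. Expanding $c(X;X';Y)$ in two ways by (iv) and using Step 1 gives
\begin{equation}\label{eq:chain}
c(XX';Y)=c(X;Y)+c(XY;X')\ge c(X;Y)+c(X';Y).
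\end{equation}
This has three consequences, none of which involves subtracting costs.
\begin{enumerate}[(a)]
\item If $X'$ is independent of $(X,Y)$, then $c(XX';Y)=c(X;Y)$. Hence $c(W;Y)\le c(X;Y)$ whenever $W$ and $Y$ are conditionally independent given $X$, because such a $W$ can be realized as a function of $X$ and finite-valued independent noise.
\item If $(X,Y)$ and $(X',Y')$ are independent, then by \eqref{eq:chain} and (a),
\[
c(XX';YY')=c(X;YY')+c(XYY';X')=c(X;Y)+c(X';Y').
\]
\item Let $K,A_1,\dots,A_l$ be independent, let $A=A_1\cdots A_l$, and let each $\hat A_i$ be a function of $(K,W)$. By \eqref{eq:chain},
\[
c(KA;W)\ge c(A;KW)\ge\sum_ic(A_i;KW)\ge\sum_ic(A_i;\hat A_i).
\]
\end{enumerate}
Set $\theta=c(B;B)/\log2$ for a fair bit $B$, and fix $(X,Y)$ with law $\pi$.

\emph{Step 3: $c(X;Y)\ge\theta I(X;Y)$.} We may assume $I(X;Y)>0$. In the setting of channel coding put $X^n=K(M)$. Then $(X^n,Y^n)$ consists of $n$ independent copies of $(X,Y)$, and $KM$ is conditionally independent of $Y^n$ given $X^n$. The bits $M_i$ of $M$ are independent and fair. By (b), (a) and (c),
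\[
n\,c(X;Y)=c(X^n;Y^n)\ge c(KM;Y^n)\ge\sum_{i=1}^kc(M_i;\hat M_i).
\]
The laws of $(M_i,\hat M_i)$ converge to that of $(B,B)$ uniformly in $i$. So (i) gives $\liminf_n\min_ic(M_i;\hat M_i)\ge\theta\log2$. Hence $c(X;Y)\ge\theta\varrho$ for every $\varrho\in(0,I(X;Y))$, also when $\theta=\infty$.

\emph{Step 4: $c(X;Y)\le\theta I(X;Y)$.} For $\theta=\infty$ this follows from Step 1, so let $\theta<\infty$. In the setting of the covering lemma, let $K$ consist of the codebook and an independent uniformly random ordering of $\{0,1\}^k$. Let $M$ be the first index in this ordering whose codeword $\hat Y^n$ attains the smallest distance. By symmetry $M$ is uniform, and $\hat Y^n$ is a function of $(K,M)$. By (b), (a) and (c),
\[
k\theta\log2=c(M;M)\ge c(KX^n;M)\ge\sum_{i=1}^nc(X_i;\hat Y_i).
\]
The construction is invariant under permutations of the $n$ positions. All pairs $(X_i,\hat Y_i)$ therefore have the same law $\pi_n$, which is the expected joint empirical distribution of $(X^n,\hat Y^n)$. By the covering lemma $\pi_n\to\pi$. Thus (i) gives $c(X;Y)\le\theta\varrho$ for every $\varrho>I(X;Y)$.

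Finally, $c$ vanishes on single variables by (iii), and (iv) gives
\[
c(X_1;\dots;X_n)=\sum_{i=2}^nc(X_1\cdots X_{i-1};X_i)=\theta\sum_{i=2}^nI(X_1\cdots X_{i-1};X_i).
\]
The last sum is the total correlation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{2 $\Rightarrow$ 1.} Axioms~\ref{ax:risk} and \ref{ax:wci} hold because $V_p^\gamma=\E_p$, $V^\gamma_P(0)=0$ and $V^\gamma_P(a+t)=V^\gamma_P(a)+t$. Axioms~\ref{ax:description} and \ref{ax:disclosure} follow from Proposition~\ref{prop:entropic}.

\emph{1 $\Rightarrow$ 2.} Take the functionals from Lemma~\ref{lem:basic}. Suppose first that $V_{p,q}=\E_{p\otimes q}$ for all sources $p,q$. Given a profile $a$ in $(P,q)$, let $\bar a$ be its average over the last coordinate under $q$. Then $V_{\pi,q}(a)=V_{\pi,q}(\bar a)$ for all $\pi\in\cP(P)$, so $V_{P,q}(a)=V_P(\bar a)$ by \eqref{V4} and \eqref{V3}. Induction on the number of sources gives $V=V^0$.

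Suppose next that \eqref{eq:averse} holds. By \eqref{eq:min} and Proposition~\ref{prop:shannon},
\[
V_P(a)=\min_{m\in\cP(P)}\{\E_ma+\theta D(m)\}
\]
for some $\theta\in[0,\infty]$, and \eqref{eq:averse} excludes $\theta=\infty$. So $V=V^\gamma$ with $\gamma=1/\theta\in(0,\infty]$.

In the remaining case, \eqref{eq:averse} holds for the functionals $\tilde V_P(a)=-V_P(-a)$, which also satisfy \eqref{V1}--\eqref{V4}. Then $\tilde V=V^\gamma$ for some $\gamma>0$, and $V=V^{-\gamma}$.

Uniqueness of $u$ is the usual uniqueness of an affine utility. Uniqueness of $\gamma$ follows from the computation in the proof of Corollary~\ref{cor:aversion}(i) below.
\end{proof}

\subsubsection*{Proofs of Section \ref{sec:consequences}}

\begin{proof}[Proof of Corollary \ref{cor:aversion}]
(i) A joint law of two fair coins is determined by its matching probability $t\in[0,1]$, and $D=t\log(2t)+(1-t)\log(2-2t)$. Optimizing $t+D/\gamma$ gives the formula. It is the exponential certainty equivalent of a fair lottery over $0$ and $1$, so it is strictly decreasing in $\gamma$.

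(ii) By \eqref{V5}, a mixture of single-source acts has the same value for every $\gamma$, and constant acts are such mixtures. Being more dependence averse is therefore equivalent to $V_P^\gamma\le V_P^{\gamma'}$. By definition $V_P^\gamma$ is nonincreasing in $\gamma$, and (i) gives the converse.

(iii) The case $\gamma=0$ is trivial, and by symmetry we may take $\gamma>0$. Delete null states and write $m=(1+z)\pind$. Then $m\in\cP(P)$ if and only if $z\ge-1$ and $z$ is orthogonal in $L^2(\pind)$ to all profiles $h$ as in the statement. The optimal $z$ satisfies $D(m)\le-\gamma\varepsilon\E_{\pind}[az]$, so $\norm z=O(\varepsilon)$ by Pinsker's inequality. Moreover, $D(m)=\frac12\E_{\pind}z^2+O(\norm z^3)$. Up to $O(\varepsilon^3)$, we thus minimize $\varepsilon\E_{\pind}[az]+\E_{\pind}z^2/(2\gamma)$. The solution is $z=-\gamma\varepsilon(a-h^*)$, where $h^*$ is the orthogonal projection of $a$ on the profiles $h$. It is feasible for small $\varepsilon$ and gives the stated value.
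\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
(i) Given \eqref{V2}, Certainty Independence is equivalent to positive homogeneity of $V_P$. We have $V^\gamma_P(\lambda a)=\lambda V_P^{\lambda\gamma}(a)$ for $\lambda>0$. By uniqueness of $\gamma$, homogeneity holds in all environments if and only if $\lambda\gamma=\gamma$ for all $\lambda>0$.

(ii) Maxmin functionals are positively homogeneous and concave. The functional $V^{-\infty}$ is not concave, since it values both the matching bet and the opposite bet at $1$, and their average at $1/2$. So $\gamma\in\{0,\infty\}$. The claim follows from uniqueness of the closed convex set of priors.

(iii) By (i) it suffices to exclude $\gamma=0$. Under independence, the bet that two uniform sources with $k\ge2$ states agree is worth $1/k$. A constant weight values it at $1-\alpha$ for every $k$.

(iv) For $\gamma=0$, restricting two acts on one source to a non-null event of the others multiplies the difference of their values by the positive probability of that event. So Subspace Separation holds. Conversely, let $X,Y$ be fair signs. The profile $X$ is indifferent to $0$, and $\{Y=1\}$ is non-null because its indicator is worth $1/2$. Subspace Separation then implies that
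\[
X\,\one\{Y=1\}=\tfrac12X+\one\{X=Y\}-\tfrac12
\]
is worth $0$. Hence the matching bet is worth $1/2$, and $\gamma=0$ by Corollary~\ref{cor:aversion}(i).
\end{proof}

\end{document}
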